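\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm,algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}

\title{A Short Proof of the PTAS for Steiner Tree on Map Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Byrka, Lewandowski, Meesum, Spoerhase and Uniyal obtained a PTAS for Steiner tree on map graphs with uniform edge costs by solving a special case of the planar node-weighted problem. We give a short and self-contained proof of their theorem.

We split the instance into scales according to the distance from the terminals. At each scale we buy a few short separating paths, after which the problem falls apart into pieces with a constant number of terminals. The proof needs no spanner, mortar graph or tree decomposition, and it does not invoke the PTAS for edge-weighted planar graphs. Its only outside ingredients are the separator made of three tree paths and the Dreyfus--Wagner algorithm.
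\end{abstract}

\section{Introduction}

The Steiner tree problem asks for a cheapest tree containing a given set of terminals in a graph. When the costs are placed on the vertices, it is as hard to approximate as Set Cover~\cite{KR95}. Planarity helps for both kinds of costs. With node weights it allows a constant ratio~\cite{DHK14,BY12}, and with edge weights Borradaile, Klein and Mathieu~\cite{BKM09} found a polynomial-time approximation scheme (PTAS). Their result can be obtained in three steps, following a framework of Klein~\cite{Klein08}:
\begin{enumerate}
\item \textbf{Spanner.} Find a subgraph of cost $f(\eps)\cdot\opt$ that still contains a nearly optimal tree.
\item \textbf{Contraction.} Contract a cheap part of it to make the treewidth constant.
\item \textbf{Dynamic programming.} Solve the contracted instance.
\end{enumerate}
Most of the work is in the first step. It requires a mortar graph, a choice of portals, and a structure theorem that simplifies the optimum inside each brick.

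Two recent papers go beyond planar graphs. Kisfaludi-Bak and Marx~\cite{KM26} extend the mortar graph to intersection graphs of fat objects of similar size. Le~\cite{Le26} obtains a randomized PTAS for edge-weighted minor-free graphs from a stochastic embedding into treewidth $O(\log n/\eps)$.

\subsection{Map graphs}

Let $W$ be a bipartite planar graph with sides $V_1$ and $V_0$. The \emph{map graph} with \emph{witness} $W$ has vertex set $V_1$, and two vertices are adjacent in it if they have a common neighbor in $W$~\cite{CGP02}. One may think of $V_1$ as the regions of a map and of $V_0$ as the points where regions meet. Since every clique is a map graph, the class excludes no minor, and it is studied with uniform edge costs. Byrka et al.~\cite{BLMSU20} treat it through the following instances.

\begin{definition}
An instance of node-weighted Steiner tree is \textbf{map-weighted} if its graph is planar and bipartite with sides $V_1$ and $V_0$, every vertex of $V_i$ has weight~$i$, and all terminals belong to $V_1$.
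\end{definition}

\subsection{Our results}

We give a new proof of the main theorem of~\cite{BLMSU20}, and hence of its corollary.

\begin{theorem}[Byrka et al.~\cite{BLMSU20}]\label{thm:main}
Node-weighted Steiner tree admits a PTAS on map-weighted instances.
\end{theorem}

\begin{corollary}\label{cor:map}
Steiner tree admits a PTAS on map graphs with uniform edge costs, given with a witness.
\end{corollary}

The original proof, the only one we know of, adapts all three steps above to node weights. Ours uses none of them, and it gives a more general statement. Call a vertex set a \emph{solution} if it contains all terminals and induces a connected graph. Throughout, the terminal set is nonempty and $n$ is the number of vertices.

\begin{theorem}\label{thm:additive}
Let $G=(V,E)$ be a connected planar graph with weights $w\colon V\to[0,1]$ and terminal set $R$, and let $q\ge1$ be an integer. In deterministic time $2^{2^{O(q)}}n^{O(1)}$ one can find a solution $S$ such that every solution $T$ satisfies
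\[ w(S)\le w(T)+17|T|/q. \]
\end{theorem}

The idea is to tolerate disconnected sets at a price. Let $X$ be a vertex set containing all terminals. A component of the graph induced by $X$ is \emph{active} if it contains a terminal, and we put
\[ \delta(X)=(\text{number of active components})-1. \]
Adding vertices to $X$ never increases $\delta(X)$. Our first lemma, the only one that uses planarity, solves the problem in which every extra component costs $\lambda$.

\begin{lemma}[Single Scale]\label{lem:single}
Let $H$ be a connected planar graph with node weights $w$ in $[0,1]$ and terminal set $Q$, and let $\lambda,p\ge1$ be integers. For $Q\subseteq X\subseteq V(H)$ put $\cost(X)=w(X)+\lambda\,\delta(X)$. In time $2^{O(p^2)}(\lambda n)^{O(1)}$ one can find $X\supseteq Q$ such that every $Y\supseteq Q$ satisfies
\[ \cost(X)\le\cost(Y)+\frac{|Y|+\lambda|Q|}{p}. \]
\end{lemma}

The error is small when a typical terminal is not much closer than $\lambda$ to the others. We arrange this by contracting neighborhoods of the terminals. In the setting of Theorem~\ref{thm:additive}, for an integer $t\ge1$, let $B_t$ be the set of vertices at distance less than $t$ from $R$. Distances always count edges and ignore weights. Thus $B_1=R$, and every component of $G[B_t]$ is active. The next lemma shows that the connections provided by $B_t$ can be bought for $2t$ per component.

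\begin{lemma}[Merging]\label{lem:merge}
Given $X\supseteq R$ and $t\ge1$, one can find in polynomial time a set $X'\supseteq X$ with $\delta(X')\le\delta(X\cup B_t)$ and $w(X')\le w(X)+2t\,\delta(X)$.
\end{lemma}

The last lemma says that, for most radii, a solution truncated to $B_t$ has few components.

\begin{lemma}[Truncation]\label{lem:truncate}
Let $T$ be a solution and let $k(t)=\delta(T\cap B_t)$. Then $\sum_{i\ge0}2^i\,k(2^i)\le2|T|$.
\end{lemma}

Several of the ideas have precedents. We use Baker's shifting technique~\cite{Baker94} twice. Buying separator paths and treating the remaining parts independently is the approach of Friggstad and Mousavi~\cite{FM23} to planar directed Steiner tree. Lemma~\ref{lem:merge} is a variant of the spanning tree heuristic~\cite{KMB81}. The closest relative of our division into scales is a reduction of Li, Zeng, Zhang and Zhang~\cite[Lemma~1.2]{LZZZ26} for general edge-weighted graphs, which uses shifted geometric thresholds of the same form as ours. They identify clusters of terminals, which need not preserve planarity. We contract connected sets instead, and we do not use their lemma.

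Section~\ref{sec:single} proves Lemma~\ref{lem:single}. Section~\ref{sec:scales} derives the main results from the three lemmas and then proves the remaining two.

\section{Forest construction for a single scale}\label{sec:single}

In this section we prove Lemma~\ref{lem:single}. We rely on two classical facts, whose short proofs are recalled in Appendix~\ref{app:facts}. A \emph{root path} of a rooted tree is a path in the tree that starts at the root.

\begin{fact}[Lipton and Tarjan~\cite{LT79}, Thorup~\cite{Thorup04}]\label{fact:sep}
Given a planar graph, a rooted spanning tree and a vertex set $M$, one can find in polynomial time three root paths such that, after their vertices are deleted, every component contains at most $|M|/2$ vertices of $M$.
\end{fact}

\begin{fact}[Dreyfus and Wagner~\cite{DW71}, see also~\cite{BWB18}]\label{fact:dw}
In any graph with nonnegative node weights and $r$ terminals, a minimum-weight solution can be found in time $3^r n^{O(1)}$.
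\end{fact}

\paragraph{Notation.} Put $D=p\lambda$ and $r=12p^2$. Fix a breadth-first search tree of $H$. \emph{Layer} $i$ is the set of vertices of depth $i$. Algorithm~\ref{alg:single} outlines the construction, and we explain its steps in turn.

\begin{algorithm}[ht]
\caption{Single scale}\label{alg:single}
\begin{algorithmic}[1]
\For{$\sigma=0,\dots,D-1$}
\State Form $H_\sigma$ by deleting all edges between layers $i$ and $i+1$, for $i\equiv\sigma \pmod D$.
\State Buy a union $Z$ of short paths that leaves at most $r$ terminals per component.
\State Extend $Z$ to a set $X_\sigma$ by solving the components of $H_\sigma-Z$ exactly.
\EndFor
\State Return the set $X_\sigma$ of least cost.
\end{algorithmic}
\end{algorithm}

\paragraph{Layering.} Each edge of $H$ is deleted for at most one value of $\sigma$. Each connected subgraph of $H_\sigma$ meets an interval of at most $D$ layers.

\paragraph{Buying separators.} Start with $Z=\emptyset$. While $H_\sigma-Z$ has a component $C$ with more than $r$ terminals, \emph{split} $C$ as follows. Apply Fact~\ref{fact:sep} to the whole graph $H$, its breadth-first search tree and the set $M=Q\cap C$. Then add to $Z$ the parts of the three root paths that lie in the layers met by $C$. Each nonempty part is a path of $H$ with at most $D$ vertices.

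Suppose that a component $C'$ arising later intersects $C$. Since $Z$ only grows, $C'\subseteq C$. So $C'$ avoids the three root paths entirely, and it contains at most half of the terminals of $C$. Consequently, for each $i\ge0$, the split components whose number of terminals lies in $(2^ir,2^{i+1}r]$ are pairwise disjoint. There are at most $|Q|/(2^ir)$ of them, which gives at most $2|Q|/r$ splits in total. The final set $Z$ is therefore a union of $m\le6|Q|/r$ paths with at most $D$ vertices each, and
\begin{equation}\label{eq:paths}
w(Z)+\lambda m\le(D+\lambda)m\le2p\lambda\cdot\frac{6|Q|}{12p^2}=\frac{\lambda|Q|}{p}.
\end{equation}

\paragraph{Solving the pieces.} Build a graph $K$ from $H_\sigma$ by identifying all of $Z$ into one vertex $z$ of weight $0$. If $Z=\emptyset$, let $z$ be a new vertex. For each $x\in Q\setminus Z$, add a \emph{penalty vertex} $x'$ of weight $\lambda$, adjacent to $x$ and $z$. The terminals of $K$ are $z$ and the vertices of $Q\setminus Z$. The graph $K$ need not be planar.

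A set containing $z$ is connected in $K$ if and only if its intersection with $C\cup\{z\}$ is connected for every component $C$ of $K-z$. Each set $C\cup\{z\}$ has at most $r+1$ terminals. Applying Fact~\ref{fact:dw} to these sets separately, we obtain a minimum-weight solution $U$ of $K$. Let $X_\sigma$ arise from $U$ by discarding the penalty vertices and replacing $z$ with $Z$. Note that $X_\sigma\supseteq Q$.

\begin{proof}[of Lemma~\ref{lem:single}]
The running time is as claimed. Fix $Y\supseteq Q$ and a spanning forest of $H[Y]$. The forest has fewer than $|Y|$ edges, so for some $\sigma$ at most $|Y|/D$ of them are missing from $H_\sigma$. We bound $\cost(X_\sigma)$ for this $\sigma$.

The graph $H_\sigma[Y]$ has at most $\delta(Y)+1+|Y|/D$ active components. Take $z$ and the images of these components in $K$. For each of them that avoids $Z$, take also the penalty vertex of one of its terminals. This is a solution of $K$, so
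\begin{equation}\label{eq:U}
w(U)\le w(Y)+\lambda\bigl(\delta(Y)+1+|Y|/D\bigr)=\cost(Y)+\lambda+|Y|/p.
\end{equation}

Let $h$ be the number of penalty vertices in $U$. Every terminal outside $Z$ has a path to $z$ in $K[U]$. Follow it until it first reaches $z$ or a penalty vertex. This shows that every active component of $H[X_\sigma]$ either meets $Z$, and then contains one of the $m$ paths, or contains a terminal $x$ with $x'\in U$. Hence $\delta(X_\sigma)\le m+h-1$. Using \eqref{eq:paths} and~\eqref{eq:U} we get
\begin{align*}
\cost(X_\sigma)&\le\bigl(w(U)-\lambda h+w(Z)\bigr)+\lambda(m+h-1)\\
&=\bigl(w(U)-\lambda\bigr)+\bigl(w(Z)+\lambda m\bigr)
\le\cost(Y)+\frac{|Y|}{p}+\frac{\lambda|Q|}{p},
\end{align*}
as required.
\qed
\end{proof}

\section{Node-weighted scale decomposition}\label{sec:scales}

In this section we combine the scales, using Algorithm~\ref{alg:main}. We first analyze it assuming Lemmas~\ref{lem:merge} and~\ref{lem:truncate}, which are proved at the end of the section.

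\begin{algorithm}[ht]
\caption{Combining the scales}\label{alg:main}
\begin{algorithmic}[1]
\For{$s=1,\dots,q$}
\State Put $t_0=1$ and $t_j=2^{s+(j-1)q}$ for $j\ge1$. Let $J$ be least with $\delta(B_{t_J})=0$.
\For{$j=0,\dots,J-1$}
\State Form $H_j$ from $G$ by contracting each component of $G[B_{t_j}]$.
\State Let $Q_j$ be the set of the resulting vertices, and give them weight $0$.
\State Run Lemma~\ref{lem:single} on $(H_j,Q_j)$ with $\lambda=2t_{j+1}$ and $p=q2^q$.
\State Write its output as $Q_j\cup A_j$, where $A_j\subseteq V\setminus B_{t_j}$.
\EndFor
\State Put $S_0=R\cup A_0\cup\dots\cup A_{J-1}$.
\State For $j=1,\dots,J$, obtain $S_j$ by applying Lemma~\ref{lem:merge} to $S_{j-1}$ with $t=t_j$.
\State Record the active component of $G[S_J]$.
\EndFor
\State Return the lightest recorded set $S$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:additive}]
Each $H_j$ is connected and planar. We have $t_{j+1}\le2^qt_j$, and $t_j<n$ for $j<J$ because $B_n=V$. So Lemma~\ref{lem:single} is called $O(q\log n)$ times, always with $\lambda\le2^{q+1}n$, and the running time follows.

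Write $\cost_j$ for the cost function in $H_j$. Every component of $G[B_{t_j}]$ is active, so every $A\subseteq V\setminus B_{t_j}$ satisfies
\begin{equation}\label{eq:costj}
\cost_j(Q_j\cup A)=w(A)+2t_{j+1}\,\delta(B_{t_j}\cup A).
\end{equation}

\smallskip\noindent\textbf{The penalties pay for merging.}
For every $j\le J$ we have $\delta(S_j)\le\delta(S_0\cup B_{t_j})$. This is trivial for $j=0$, and it follows from Lemma~\ref{lem:merge} and $S_{j-1}\supseteq S_0$ otherwise. Hence $\delta(S_J)=0$, so $G[S_J]$ has a single active component, which is a solution. For $j<J$ we get $\delta(S_j)\le\delta(B_{t_j}\cup A_j)$. Lemma~\ref{lem:merge} and~\eqref{eq:costj} now give
\begin{equation}\label{eq:alg}
w(S_J)\le w(S_0)+\sum_{j<J}2t_{j+1}\,\delta(S_j)\le w(R)+\sum_{j<J}\cost_j(Q_j\cup A_j).
\end{equation}

\smallskip\noindent\textbf{Comparison with a solution.}
Fix a solution $T$, and let $k(t)=\delta(T\cap B_t)$. For $j<J$ put $T_j=T\cap(B_{t_{j+1}}\setminus B_{t_j})$. Since $B_{t_j}\cup T_j$ contains $T\cap B_{t_{j+1}}$, equation~\eqref{eq:costj} gives
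\[ \cost_j(Q_j\cup T_j)\le w(T_j)+2t_{j+1}k(t_{j+1}). \]
As $j<J$, we also have $|Q_j|=\delta(B_{t_j})+1\le2\delta(B_{t_j})\le2k(t_j)$. So for $Y=Q_j\cup T_j$ the error term of Lemma~\ref{lem:single} is
\[ \frac{|T_j|+(1+2t_{j+1})|Q_j|}{q2^q}\le\frac{|T_j|+6t_{j+1}k(t_j)}{q2^q}\le\frac{|T_j|+6t_jk(t_j)}{q}. \]
The sets $R,T_0,\dots,T_{J-1}$ are disjoint subsets of $T$. Substituting into~\eqref{eq:alg}, we obtain
\[ w(S_J)\le w(T)+\frac{|T|}{q}+\frac6q\sum_{j\ge0}t_jk(t_j)+2\sum_{j\ge1}t_jk(t_j). \]

\smallskip\noindent\textbf{Choice of the shift.}
The radii $t_j$ are distinct powers of two, so by Lemma~\ref{lem:truncate} the first sum is at most $2|T|$ for every $s$. Each power $2^i$ with $i\ge1$ occurs as a radius for exactly one $s$. By the same lemma, the second sum is thus at most $2|T|/q$ for some $s$. For this $s$ we have $w(S_J)\le w(T)+(1+12+4)|T|/q$.
\qed
\end{proof}

The special structure of map-weighted instances is needed only now.

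\begin{proof}[of Theorem~\ref{thm:main} and Corollary~\ref{cor:map}]
Restrict the graph to the component containing the terminals. Take an optimal tree with no non-terminal leaf, root it at a terminal, and let $T$ be its vertex set. A vertex of weight $0$ in $T$ is not a terminal, so it has a child, and this child has weight $1$. Distinct vertices have distinct children, hence $|T|\le2w(T)=2\,\opt$. Theorem~\ref{thm:additive} with $q=\lceil34/\eps\rceil$ returns a solution of weight at most $(1+\eps)\opt$, and we output a spanning tree of it.

For the corollary, apply this to the witness, as in~\cite{BLMSU20}. A nonempty subset of $V_1$ is connected in the map graph exactly when it is the intersection of $V_1$ with a connected set of the witness. So if an optimal tree in the map graph has $\ell\ge1$ edges, then $\opt=\ell+1$. We find a tree with at most $(1+\eps)(\ell+1)-1\le(1+2\eps)\ell$ edges. The case $\ell=0$ is trivial.
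\qed
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[of Lemma~\ref{lem:merge}]
For each $v\in B_t$, fix a shortest path $P_v$ from $v$ to a nearest terminal $\tau(v)$. This path has at most $t$ vertices.

Suppose that $\delta(X)>\delta(X\cup B_t)$. Then some path $P$ in $G[X\cup B_t]$ joins two terminals from different components of $G[X]$. List the vertices of $P$ that lie in $B_t$ in their order along $P$. The list begins and ends with the ends of $P$, which are fixed by $\tau$. So it has two consecutive members $u,v$ such that $\tau(u)$ and $\tau(v)$ lie in different components of $G[X]$. The vertices of $P$ strictly between $u$ and $v$ belong to $X$. Therefore adding $P_u$ and $P_v$ to $X$ decreases $\delta(X)$, and it costs at most $2t$.

Repeat this step while possible. After at most $\delta(X)$ steps we reach a set $X'$ with $\delta(X')\le\delta(X'\cup B_t)\le\delta(X\cup B_t)$.
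\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:truncate}]
Fix a spanning tree of $G[T]$, and let $e_t$ be the number of its edges with exactly one end in $B_t$. Deleting these edges leaves $e_t+1$ subtrees, each inside $B_t$ or disjoint from it. Hence $k(t)\le e_t$. An edge counted by $e_t$ has its ends at distances $t-1$ and $t$ from $R$, so no edge is counted twice and $\sum_{t\ge1}k(t)\le|T|$.

The function $k$ is non-increasing. For $i\ge0$, the interval $(2^{i-1},2^i]$ contains at least $2^{i-1}$ integers $t$, each with $k(t)\ge k(2^i)$. These intervals are disjoint, so $\sum_{i\ge0}2^{i-1}k(2^i)\le|T|$.
\qed
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:additive} yields a PTAS on every class of planar instances with weights in $[0,1]$ in which some optimal tree has $O(\opt)$ vertices. Besides map-weighted instances, this covers planar graphs with unit weights. By the usual rounding and subdivision of edges, it therefore also reproves the existence of a PTAS for edge-weighted planar Steiner tree. Our running time is doubly exponential in $1/\eps$, whereas~\cite{BKM09} achieves a singly exponential dependence for edge weights.

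Byrka et al.~\cite{BLMSU20} ask whether a PTAS exists when terminals may also have weight $0$. Theorem~\ref{thm:additive} still applies to such instances, but $|T|$ can be much larger than $\opt$, so it does not answer their question. Can the error term $|T|$ be replaced by the number of non-terminal vertices of $T$?

\appendix

\section{Proofs of the classical facts}\label{app:facts}

Both arguments are standard.

\begin{proof}[of Fact~\ref{fact:sep}]
We may assume that the graph is simple and has at least three vertices. Embed it and add edges until every face is a triangle. The duals of the non-tree edges form a spanning tree of the dual graph. Each non-tree edge closes a cycle with the given tree. Direct its dual towards a side of this cycle that strictly contains at least as many vertices of $M$ as the other side. The directed dual tree has a sink, which is a face $f$. Delete the root paths to the three corners of $f$. They cover the cycles closed by the non-tree edges of $f$, and every other face is separated from $f$ by one of these cycles. So every remaining component lies strictly on the side of such a cycle away from $f$, and that side has at most $|M|/2$ vertices of $M$.
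\qed
\end{proof}

\begin{proof}[of Fact~\ref{fact:dw}]
Let $d(u,v)$ be the least weight of a $u$--$v$ path, including its ends. For a nonempty set $M$ of terminals, let $g(M,v)$ be the least weight of a connected set containing $M\cup\{v\}$. Then $g(\{x\},v)=d(x,v)$, and for $|M|\ge2$,
\[ g(M,v)=\min_{u,\ \emptyset\ne M'\subsetneq M}\bigl(d(v,u)+g(M',u)+g(M\setminus M',u)-2w(u)\bigr). \]
The inequality $\le$ follows by taking the union of three connected sets that contain $u$. For $\ge$, root a minimal optimal tree at $v$ and descend to the first vertex $u$ that is in $M$ or has at least two children. Take $M'=\{u\}$ in the first case, and otherwise let $M'$ be the part of $M$ in the subtree of one child of $u$. There are at most $3^r$ pairs $M'\subseteq M$, which gives the running time.
\qed
\end{proof}

\end{document}
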